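\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{main-theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bet}{Bet}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\mult}{mult}
\newcommand{\HMF}{\mathrm{HMF}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
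\newcommand{\fm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Sums of any number of potentials]{Equivariant derived categories
associated to a sum of any number of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(f_1,\dots,f_r\) be nonzero weighted homogeneous polynomials in disjoint
sets of variables over a field. Let \(\cX\) be the hypersurface
\(V(f_1\oplus\dots\oplus f_r)\), divided by the roots of unity that rescale the
separate sets of variables. We decompose the derived category of \(\cX\) into
line bundles and copies of the derived categories of products of the
hypersurfaces \(V(f_i)\), embedded through their joins. A Fano factor enters
through its Kuznetsov component, and we show that this cannot be avoided.
Nothing is assumed about \(r\), the degrees, the singularities or the
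characteristic. Lim's theorem is the case of two smooth hypersurfaces in
characteristic zero, neither of them Fano. We also compare the embeddings with
Orlov's functors in every degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Semi-orthogonal decompositions of hypersurfaces}

Write \(\cD(X)\) for the bounded derived category of coherent sheaves on a
variety or stack \(X\). If \(X\) is a smooth connected hypersurface of large
degree, then \(\cD(X)\) has no nontrivial semi-orthogonal decomposition
\cite{KO}. This can change once \(X\) is divided by a finite group. The quotient
stack may have ample canonical bundle while its derived category breaks into many
geometric pieces. We determine these pieces when the equation of \(X\) is a sum
of polynomials in separate variables.

\subsection{Orlov's Theorem}

Let \(f\) be a form of degree \(d\) in \(n\) variables, called a
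\emph{potential}, and let \(X_f\subset\PP^{n-1}\) be its zero locus. Orlov
\cite{Orlov} compares \(\cD(X_f)\) with the category \(\HMF^{gr}(f)\) of graded
matrix factorizations. If \(d\le n\), then \(\HMF^{gr}(f)\) is equivalent to the
\emph{Kuznetsov component}, the right orthogonal of \(n-d\) consecutive line
bundles in \(\cD(X_f)\). If \(d\ge n\), then \(\cD(X_f)\) embeds in
\(\HMF^{gr}(f)\), and its complement is generated by \(d-n\) twists of the
stabilized residue field \(k^{stab}\).

\subsection{Adding potentials}

Let \(f_1,\dots,f_r\) be forms of degree \(d\) in \(n_1,\dots,n_r\) variables,
defining smooth hypersurfaces \(X_1,\dots,X_r\) over an algebraically closed
field of characteristic zero. The group \(G=\mu_d^r/\mu_d\) acts on
\(X=V(f_1\oplus\dots\oplus f_r)\). Ballard, Favero and Katzarkov
\cite{BFK1,BFK2} identify the tensor product of the categories
\(\HMF^{gr}(f_i)\) with the category of \(G\)-equivariant factorizations of the
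sum, and compare the latter with \(\cD[X/G]\) by Orlov's theorem. For
\(d\le\sum n_i\) this decomposes \(\cD[X/G]\), although the components are not
given by explicit sheaves. For \(d>\sum n_i\) the embedding goes the other way
and gives no decomposition of \(\cD[X/G]\).

Lim \cite{Lim} passed this bound for two potentials. He proved that if
\(r=2\) and \(d\ge\max\{n_1,n_2\}\), then \(\cD[X/\mu_d]\) decomposes into
\(\cD(X_1\times X_2)\), \(d-n_2\) copies of \(\cD(X_1)\), \(d-n_1\) copies of
\(\cD(X_2)\), and \(n_1n_2\) line bundles. His embedding of
\(\cD(X_1\times X_2)\) uses the lines joining \(X_1\) to \(X_2\), a
correspondence that goes back to Shioda and Katsura \cite{SK}. He compared it
with Orlov's functors when \(n_1=n_2=d\).

For arbitrary \(r\) and \(d\), the case \(n_1=\dots=n_r=1\) is known, and there
the stack has a full exceptional collection of line bundles \cite{IU,HIMO}. For
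cyclic covers see \cite{KP}, and for decompositions of the factorization
categories of other sums see \cite{HO}.

\subsection{Main result}
\label{ssec:main}

Let \(k\) be any field and \(r\ge1\). For \(1\le i\le r\), let \(S_i\) be a
polynomial ring in at least one variable, with positive weights of sum \(a_i\).
Let \(f_i\in S_i\) be nonzero and homogeneous of degree \(d_i\ge1\), and let
\(X_i\) be its zero locus in the weighted projective stack \(\PP_i\). Put
\[
S=S_1\otimes\dots\otimes S_r,\qquad f=f_1+\dots+f_r,\qquad A=S/(f).
\]
The ring \(S\) is graded by \(\ZZ^r=\bigoplus\ZZ e_i\), and \(A\) is graded by
\(L=\ZZ^r/\langle d_ie_i-d_je_j\rangle\). Our stack is
\[
\cX=[(\Spec A\setminus0)/\mathbb{T}],\qquad \mathbb{T}=\Spec k[L].
\]
The \emph{ordinary case} is the one in which all weights are \(1\) and all
\(d_i\) equal \(d\). Then \(a_i=n_i\) and \(\cX=[X/G]\).

For a nonempty \(I\subset[r]=\{1,\dots,r\}\), put \(X_I=\prod_{i\in I}X_i\). The
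join of these \(X_i\) lies in \(\cX\) and gives a Fourier--Mukai functor
\(\Xi_I\colon\cD(X_I)\to\cD(\cX)\) (Section \ref{ssec:geometric}). Define
\(\cK_I\subset\cD(X_I)\) to consist of the objects \(\cF\) such that
\[
\RG(X_I,\cF(v))=0\quad\text{for all \(v\in\NN^I\) having \(v_i<a_i-d_i\) for
some \(i\in I\).}
\]
If \(d_i\ge a_i\) for all \(i\in I\), then \(\cK_I=\cD(X_I)\). In the smooth
ordinary case, \(\cK_I\) is the exterior product of the Kuznetsov components of
the Fano factors and the derived categories of the other factors. Write
\(x^+=\max\{x,0\}\).

\begin{main-theorem}
The category \(\cD(\cX)\) has a semi-orthogonal decomposition consisting of
\begin{enumerate}[(i)]
\item for each nonempty \(I\subset[r]\), exactly \(\prod_{j\notin I}(d_j-a_j)^+\)
copies of \(\cK_I\), each embedded by \(\Xi_I\) followed by a twist by a line
bundle;
\item a strong exceptional collection of line bundles of length
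\[
\ell=d_1\cdots d_r\Big(\sum_{i=1}^r\frac{a_i}{d_i}-1\Big)
+\prod_{i=1}^r(d_i-a_i)^+ .
\]
\end{enumerate}
\end{main-theorem}

Theorem \ref{thm:main} specifies the twists and the order, and it contains Lim's
decomposition term by term. For \(r\ge3\) and \(\sum a_i/d_i<1\), the existence
of such a decomposition appears to be new already for smooth hypersurfaces. When
\(\sum a_i/d_i\ge1\), which includes every case with a Fano factor, the gain over
\cite{BFK2} is the geometric form of the components and the removal of the
hypotheses on \(f_i\) and \(k\).

Two further results complete the picture. First, the complement of the line
bundles embeds in the category of matrix factorizations of \(f\) in every
degree, and there the functors \(\Xi_I\) become tensor products of Orlov's
functors (Theorem \ref{thm:orlov}). This explains why the \(\Xi_I\) remain
embeddings when \(\cX\) is of general type. Second, the Kuznetsov components are
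necessary. If \(r\ge2\), the \(X_i\) are nonempty and one of them is Fano, then
\(\Xi_{[r]}\) is not fully faithful on \(\cD(X_{[r]})\). For very general complex
hypersurfaces, with a few low-degree and low-dimensional cases excluded, no other
Fourier--Mukai functor is fully faithful either (Section \ref{sec:sharp}).

\subsection{Outline of paper}

We represent sheaves by graded modules whose free resolutions over \(S\) have
generators in a prescribed set of degrees. This is the window method of
\cite{Orlov,Segal,HL,BFK3}. Cutting out windows by upper sets in a group of rank
one is familiar from \cite{HIMO,Tomonaga}. The new point is that, for one choice
of upper set, the window of \(\cX\) consists of the degrees of the line bundles
together with part of a box, and that on this box the single equation
\(\sum f_i=0\) cannot be told apart from the system \(f_1=\dots=f_r=0\).

Sections \ref{sec:prelim} and \ref{sec:windows} set up the algebra, and Section
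\ref{sec:hypersurface} defines the components. Sections \ref{sec:sod} and
\ref{sec:full} prove semi-orthogonality and fullness. The comparison with
Orlov's functors is in Section \ref{sec:orlov}, the sharpness results are in
Section \ref{sec:sharp}, and Section \ref{sec:special} treats special cases.

\section{Preliminaries on Graded Modules}
\label{sec:prelim}

\subsection{Semi-orthogonal decompositions}
\label{ssec:mutation}

In a semi-orthogonal decomposition there are no morphisms from right to left,
and the components generate under shifts and cones. We use two standard facts
\cite{Bondal}. An exceptional collection \(E_1,\dots,E_n\) for which each
\(\RHom(E_i,-)\) is finite-dimensional gives a decomposition
\(\langle\langle E_1,\dots,E_n\rangle^\perp,E_1,\dots,E_n\rangle\). If \(E\) is
exceptional and \(\RHom(-,E)\) is finite-dimensional, the right mutation is
defined by the triangle
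\[
\mathbf{R}_EM\to M\to\RHom(M,E)^*\otimes E.
\]
For a semi-orthogonal pair \(\langle\cE,E\rangle\), it is fully faithful on
\(\cE\), and \(\langle\cE,E\rangle=\langle E,\mathbf{R}_E\cE\rangle\).

\subsection{Betti sets}
\label{ssec:betti}

In this subsection and the next, \(S\) is any polynomial ring graded by a
finitely generated abelian group \(\Lambda\), and
\(\deg\colon\Lambda\to\mathbb{Q}\) is a homomorphism that is positive on the
degrees of the variables. Let \(\fm\) be the ideal of the variables and
\(a\in\Lambda\) the sum of their degrees. For a nonzero graded quotient \(C\) of
\(S\), let \(\cD(C)\) be the bounded derived category of finitely generated
graded \(C\)-modules. Morphisms preserve the grading, and \(M(v)_w=M_{v+w}\). Put
\[
\supp M=\{v: H^*(M)_v\ne0\},\qquad \Bet M=\{v:\Tor^S_*(M,k)_v\ne0\}.
\]
For \(E\subset\Lambda\), the condition \(\Bet M\subset E\) defines a triangulated
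subcategory \(\cD(C)_E\). The minimal free resolution shows that, as a complex of
\(S\)-modules, an object of \(\cD(C)_E\) is an iterated extension of shifts of
the modules \(S(-v)\) with \(v\in E\).

An \emph{upper set} is a subset \(U\subset\Lambda\) stable under adding the
degrees of the variables. Then \(M_U=\bigoplus_{v\in U}M_v\) is a subcomplex of
\(M\).

\begin{lemma}
\label{lem:betti}
Let \(U\) be an upper set and \(M\in\cD(C)\).
\begin{enumerate}[(i)]
\item The following are equivalent: \(\supp M\subset U\); \(\Bet M\subset U\);
the minimal \(C\)-free resolution of \(M\) is generated in degrees in \(U\). When
they hold, \(\RHom_C(M,N)=0\) for every bounded complex \(N\) of graded modules
with \(\supp N\cap U=\emptyset\).
\item \((\RG_\fm M)_U=0\) if and only if \(\Bet M\cap(U+a)=\emptyset\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(F\) be the minimal free resolution of \(M\) over \(C\) or over \(S\).
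If \(F\) is generated in degrees in \(U\), then \(\supp M\subset U\). Otherwise,
take a generator degree \(v\notin U\) with \(\deg v\) minimal. Only generators of
degree \(v\) contribute to \(F_v\), so \(F_v\) is nonzero with zero differential,
and \(v\in\supp M\). The last assertion follows by computing \(\RHom\) with the
\(C\)-free resolution.

(ii) By local duality, \(\RG_\fm M\) is a shift of the graded \(k\)-dual of
\(\RHom_S(M,S(-a))\), with all internal degrees included. The latter complex has
Betti set \(a-\Bet M\). Apply (i) to it and to the upper set
\(-(\Lambda\setminus U)\).
\end{proof}

\subsection{Higher homotopies}
\label{ssec:homotopies}

Let \(g=(g_1,\dots,g_\nu)\) be a homogeneous regular sequence in \(\fm\), and let
\(C=S/(g)\). Take variables \(p_1,\dots,p_\nu\), where \(p_i\) has cohomological
degree \(2\) and internal degree opposite to that of \(g_i\). A \emph{system} for
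\(g\) is a free \(S\)-module \(F\) of finite rank, with an internal and a
cohomological grading, together with an element
\[
\delta=\sum_{t\in\NN^\nu}\delta_tp^t\in\End_S(F)[p]
\quad\text{such that}\quad \delta^2=\sum g_ip_i,
\]
of cohomological degree \(1\) and internal degree \(0\). Systems form a dg
category whose morphism complexes are the parts \(\Hom_S(F,F')[p]_0\) of internal
degree zero. Let \(\cH(g)\) be its homotopy category, and let \(\cH(g)_E\)
consist of the systems generated in internal degrees in \(E\).

Let \(\Delta\) be the graded dual of \(k[p]\), on which \(k[p]\) acts by
contraction. Then \(\Sh(F)=(C\otimes_SF\otimes_k\Delta,\delta)\) is a bounded
above complex of finitely generated free \(C\)-modules. There is a map of
complexes of \(S\)-modules
\[
\eta\colon(F,\delta_0)\to\Sh(F),\qquad x\mapsto1\otimes x\otimes1.
\]
This construction is due to Shamash \cite{Shamash} and Eisenbud \cite{Eisenbud}.
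The next statement is a form of Koszul duality, compare \cite{Isik,BS}. We prove
it because we need it with these gradings and over any field.

\begin{proposition}
\label{prop:koszul}
The map \(\eta\) is a quasi-isomorphism. The functor
\(\Sh\colon\cH(g)\to\cD(C)\) is an equivalence, and it restricts to an
equivalence \(\cH(g)_E\to\cD(C)_E\) for every \(E\subset\Lambda\).
\end{proposition}

\begin{proof}
Let \((K,\partial)\) be the Koszul complex of \(g\), with exterior generators
\(\xi_i\). Give \(K\otimes_SF\otimes_k\Delta\) the differential
\(\partial+\delta-\sum\xi_ip_i\), whose square is zero. The map \(\eta\) factors
as
\[
F\to K\otimes F\otimes\Delta\to\Sh(F).
\]
Filtering by the order in \(\Delta\) shows that the second map is a
quasi-isomorphism. For the first, filter by the order in \(\Delta\) plus the
exterior degree. The zeroth graded piece is \((F,\delta_0)\). Each other piece is
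the tensor product of \((F,\delta_0)\) with the dual of a strand of positive
degree of the Koszul complex of \(p_1,\dots,p_\nu\), so it is acyclic. Hence
\(\eta\) is a quasi-isomorphism. In particular \(\Sh\) maps \(\cH(g)_E\) to
\(\cD(C)_E\).

For a bounded complex \(N\) of graded \(C\)-modules we have
\[
\Hom_C(\Sh F,N)=\Hom_S(F,N)[p]_0,
\]
with differential \(\psi\mapsto d_N\psi-(-1)^{|\psi|}\psi\delta\). So a chain map
\(\Sh F\to N\) is an element \(\varepsilon=\sum\varepsilon_tp^t\) of degree zero
with \(d_N\varepsilon=\varepsilon\delta\). Its composite with \(\eta\) is
\(\varepsilon_0\), so it is a quasi-isomorphism exactly when \(\varepsilon_0\)
is.

Given a second system \(F'\), choose a quasi-isomorphism
\(\varepsilon\colon\Sh F'\to N\) with \(N\) bounded. Composition with
\(\varepsilon\) is a map \(\Hom_S(F,F')[p]_0\to\Hom_S(F,N)[p]_0\). The filtration
by powers of \((p)\) is finite in each cohomological degree, and on graded pieces
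the map is composition with \(\varepsilon_0\). So it is a quasi-isomorphism, and
\(\Sh\) is fully faithful.

Finally, let \(M\) be a bounded complex of finitely generated graded
\(C\)-modules, with minimal \(S\)-free resolution
\(\varepsilon_0\colon(F,\delta_0)\to M\). We extend \(\delta_0\) and
\(\varepsilon_0\) order by order. Suppose that
\[
\alpha=\delta^2-\sum g_ip_i\qquad\text{and}\qquad
\zeta=\varepsilon\delta-d_M\varepsilon
\]
are divisible by \((p)^n\), where \(n\ge1\). We have \(\delta\alpha=\alpha\delta\).
Since the \(g_i\) kill \(M\), we also have
\(\varepsilon\alpha=d_M\zeta+\zeta\delta\). Write \(D\) for the differentials of
\(\End_S(F)\) and \(\Hom_S(F,M)\). For \(|t|=n\), these identities give
\(D\alpha_t=0\) and \(\varepsilon_0\alpha_t=D\zeta_t\). Composition with
\(\varepsilon_0\) is a quasi-isomorphism, so there are \(\delta_t\) and
\(\varepsilon_t\) with
\[
D\delta_t=-\alpha_t,\qquad D\varepsilon_t=\zeta_t+\varepsilon_0\delta_t.
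\]
Adding the terms \(\delta_tp^t\) and \(\varepsilon_tp^t\) makes both errors
divisible by \((p)^{n+1}\). The process stops because \(F\) and \(M\) are
bounded. We obtain a system generated in the degrees \(\Bet M\), with
\(\Sh F\cong M\).
\end{proof}

\section{Derived Categories of Weighted Projective Stacks}
\label{sec:windows}

The two lemmas of this section are versions of the resolutions of Beilinson and
Orlov \cite{Orlov}. We write \(\widetilde M\) for the sheafification of \(M\).

\subsection{Gradings of rank one}

Keep the notation of Section \ref{ssec:betti}, and suppose that \(\deg\) has
finite kernel. Put \(Z=[(\Spec C\setminus0)/\Spec k[\Lambda]]\) and
\(\Gamma_U(\cF)=\bigoplus_{v\in U}\RG(Z,\cF(v))\).

\begin{lemma}
\label{lem:window}
Let \(U\) be an upper set such that \(\deg\) is bounded below on \(U\) and
bounded above on its complement. Then sheafification is an equivalence
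\(\cD(C)_{U\setminus(U+a)}\to\cD(Z)\), with inverse \(\Gamma_U\).
\end{lemma}

\begin{proof}
By Lemma \ref{lem:betti}, the source consists of the complexes \(M\) with
\(\supp M\subset U\) and \((\RG_\fm M)_U=0\). For two such complexes,
\(\RHom_C(M,\RG_\fm N)=0\). The triangle
\(\RG_\fm N\to N\to\Gamma_\Lambda\widetilde N\) then gives
\(\RHom_C(M,N)=\RHom_Z(\widetilde M,\widetilde N)\).

Any \(\cF\in\cD(Z)\) is \(\widetilde M\) for some \(M\in\cD(C)\). The bounds on
\(\deg\) show that \(M/M_U\) and \((\RG_\fm M)_U\) have finite-dimensional
cohomology. Hence \(N=\Gamma_U\cF\) lies in \(\cD(C)\) and has sheafification
\(\cF\). It is supported in \(U\), and \(N\to\Gamma_U\widetilde N\) is an
isomorphism, so \((\RG_\fm N)_U=0\).
\end{proof}

\subsection{Products}

Return to the notation of Section \ref{ssec:main}. Put \(R_i=S_i/(f_i)\). Let
\(S_I\) and \(R_I\) be the \(\ZZ^I\)-graded tensor products over \(i\in I\), and
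let \(\PP_I=\prod_{i\in I}\PP_i\). For a complex \(\cF\) on \(X_I\) or on
\(\PP_I\), put
\[
\Gamma_I(\cF)=\bigoplus_{v\in\NN^I}\RG(\cF(v)).
\]
Intervals will always be intervals of integers.

\begin{lemma}
\label{lem:product}
Let \(E=\prod_{i\in I}[0,a_i)\). Sheafification gives equivalences
\(\cD(R_I)_E\to\cD(X_I)\) and \(\cD(S_I)_E\to\cD(\PP_I)\), with inverse
\(\Gamma_I\).
\end{lemma}

\begin{proof}
On complexes of graded modules supported in \(\NN^I\), sheafification has right
adjoint \(\Gamma_I\). The counit is invertible, because truncation to \(\NN^I\)
does not change the associated sheaf. It remains to see that \(\Gamma_I(\cF)\)
has bounded, finitely generated cohomology and Betti set in \(E\), and that the
unit \(M\to\Gamma_I\widetilde M\) is invertible when \(\Bet M\subset E\). Both
statements can be checked over \(S_I\), and both are stable under cones. By the
syzygy theorem it suffices to treat \(\cF=\cO_{\PP_I}(v)\) with \(v\in\ZZ^I\),
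and \(M=S_I(-v)\) with \(v\in E\). The K\"unneth formula reduces these cases to
one factor, where Lemma \ref{lem:window} applies.
\end{proof}

\section{The Hypersurface \(\cX\)}
\label{sec:hypersurface}

\subsection{The grading group}

We use the same letter for an element of \(\ZZ^r\) and its image in \(L\). Put
\[
c=d_ie_i\in L,\qquad a=\sum a_ie_i,\qquad q_i=d_i-a_i,\qquad \deg e_i=1/d_i .
\]
The function
\[
h\colon L\to\ZZ,\qquad h\Big(\sum v_ie_i\Big)=\sum\lfloor v_i/d_i\rfloor,
\]
is well defined. It satisfies \(h(v+e_i)\ge h(v)\), \(h(v+c)=h(v)+1\) and
\(|h-\deg|\le r\). The box \(B=\prod_i[0,d_i)\subset\ZZ^r\) maps bijectively onto
\(h^{-1}(0)\), and we identify the two sets. Thus \(B\) is a set of
representatives for \(L/\ZZ c\).

We use the two upper sets
\[
U=\{v: h(v)\ge0\},\qquad V=\{v: h(v+a)\ge1\},
\]
and their differences
\[
P=V\setminus U=\{v: h(v)<0<h(v+a)\},\qquad
Q=U\setminus V=\prod_i[0,q_i)\subset B.
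\]
The set \(Q\) is empty if some \(q_i\le0\). The window attached to \(V\) is
\begin{equation}
\label{eq:W}
W=V\setminus(V+a)=\{v: h(v)\le0<h(v+a)\}=P\sqcup(B\setminus Q).
\end{equation}
By Lemma \ref{lem:window}, sheafification is an equivalence
\begin{equation}
\label{eq:window}
\cD(A)_W\xrightarrow{\ \sim\ }\cD(\cX),\qquad\text{with inverse }\Gamma_V.
\end{equation}

\subsection{Subcategory of exceptional line bundles}

Let \(\cA\subset\cD(\cX)\) be generated by the line bundles \(\cO(-v)\) with
\(v\in P\).

\begin{proposition}
\label{prop:lines}
Ordered by decreasing \(\deg v\), these line bundles form a strong exceptional
collection of length \(\ell\). The equivalence \eqref{eq:window} takes the
modules \(A(-v)\) to them, and it takes \(\cD(A)_{B\setminus Q}\) to
\(\cA^\perp\).
\end{proposition}

\begin{proof}
For \(v\in P\), the set \(\Bet A(-v)=\{v,v+c\}\) lies in \(W\). So
\(\RHom(\cO(-v),\cO(-w))=A_{v-w}\) for \(v,w\in P\), and the collection is strong
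and exceptional.

An object \(M\in\cD(A)_W\) is supported in \(V\), and \(\RHom(A(-v),M)=M_v\).
Hence \(M\) is right orthogonal to the collection exactly when
\(\supp M\subset V\setminus P=U\cap V\). By Lemma \ref{lem:betti}, this means
\(\Bet M\subset W\cap U=B\setminus Q\).

For \(v\in B\), we have \(v-tc\in P\) exactly when \(0<t<h(v+a)\). Therefore
\[
|P|=\sum_{v\in B}\big(h(v+a)-1\big)^+=\sum_{v\in B}h(v+a)-|B|+|Q|.
\]
Since \(\sum_{l=0}^{d_i-1}\lfloor(l+a_i)/d_i\rfloor=a_i\), this equals \(\ell\).
\end{proof}

\subsection{Geometric subcategories}
\label{ssec:geometric}

Put \(R=R_{[r]}=S/(f_1,\dots,f_r)\), graded by \(\ZZ^r\). Restricting scalars
along \(A\to R\) and coarsening the grading gives a functor
\[
\rho\colon\cD(R)\to\cD(A).
\]
We regard each \(R_I\) as a quotient of \(R\).

For nonempty \(I\), let \(T_I=\Spec_{X_I}\bigoplus_{v\in\NN^I}\cO(v)\) be the
total space of \(\bigoplus_{i\in I}\cO(-e_i)\). The grading gives an action of
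\(\mathbb{T}\) on its fibres. The natural map \(T_I\to\Spec R_I\subset\Spec A\)
is equivariant, and the preimage of the origin is set-theoretically the zero
section. Removing the zero section and dividing by \(\mathbb{T}\), we get
\[
X_I\xleftarrow{\ \pi\ }Y_I\xrightarrow{\ \sigma\ }\cX,\qquad
\Xi_I=\mathbf{R}\sigma_*\pi^*.
\]
In the ordinary case, \(Y_I=[\PP(\bigoplus_{i\in I}\cO(-e_i))/G]\), and
\(\sigma\) maps the fibre over \((x_i)_{i\in I}\) to the linear span of the points
\(x_i\). Pulling \(\cF\) back to \(T_I\) and pushing it to \(\Spec A\) gives
\(\rho\Gamma_I(\cF)\). Restricting to the complement of the origin, we find that
\begin{equation}
\label{eq:xi}
\Xi_I(\cF)\ \text{ is naturally the sheafification of }\ \rho\Gamma_I(\cF).
\end{equation}

For each \(i\), choose an integer \(s_i\) with \(\min\{0,q_i\}\le s_i\le q_i\).
If \(q_i\le0\), then \(s_i=q_i\), and we put \(\Sigma_i=\{\ast\}\). If \(q_i>0\),
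let \(\Sigma_i\) be the ordered set
\[
0<1<\dots<s_i-1<\ast<s_i<\dots<q_i-1,
\]
consisting of \([0,q_i)\) and one extra element \(\ast\). Give
\(\Sigma=\prod\Sigma_i\) the product order. For \(\beta\in\Sigma\), put
\(I(\beta)=\{i:\beta_i=\ast\}\), and let \(u(\beta)\in\ZZ^r\) be obtained from
\(\beta\) by replacing each \(\beta_i=\ast\) by \(s_i\). The elements with
\(I(\beta)=\emptyset\) form the set \(Q\). For \(\beta\in\Sigma\setminus Q\), put
\[
\cD_\beta=\Xi_{I(\beta)}(\cK_{I(\beta)})\otimes\cO(-u(\beta)).
\]
A given nonempty \(I\) equals \(I(\beta)\) for \(\prod_{j\notin I}q_j^+\)
elements \(\beta\). So the Main Theorem follows from Proposition
\ref{prop:lines} and the next statement.

\begin{theorem}
\label{thm:main}
For every \(\beta\in\Sigma\setminus Q\), the functor \(\Xi_{I(\beta)}\) is fully
faithful on \(\cK_{I(\beta)}\). We have \(\RHom(\cD_\beta,\cD_\gamma)=0\) unless
\(\beta\le\gamma\). For every total order refining the product order, there is a
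semi-orthogonal decomposition
\[
\cD(\cX)=\big\langle(\cD_\beta)_{\beta\in\Sigma\setminus Q},\ \cA\big\rangle .
\]
\end{theorem}

\section{Semi-orthogonality}
\label{sec:sod}

\subsection{Separating the potentials}

\begin{lemma}
\label{lem:monomials}
Let \(u,v\in B\). Give \(p_i\) degree \(-d_ie_i\in\ZZ^r\), and give \(p\) degree
\(-c\in L\). The substitution \(p_i\mapsto p\) and the inclusion induce
bijections
\[
S[p_1,\dots,p_r]_{u-v}\longrightarrow S[p]_{u-v}\longrightarrow
S[p^{\pm1}]_{u-v},
\]
where the first ring is graded by \(\ZZ^r\) and the other two by \(L\).
\end{lemma}

\begin{proof}
Let \(x\) be a monomial of \(S\), of degree \(w\in\NN^r\), and let \(n\in\ZZ\).
Then \(xp^n\) has degree \(u-v\) in \(L\) if and only if there are integers
\(t_i\) with
\[
w_i=u_i-v_i+t_id_i\quad\text{for all }i,\qquad \sum t_i=n.
\]
The \(t_i\) are unique. They are nonnegative, since \(w_i\ge0\) and
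\(u_i-v_i<d_i\). So \(n\ge0\), and \(xp^n\) is the image of exactly one monomial
of degree \(u-v\), namely \(xp_1^{t_1}\cdots p_r^{t_r}\).
\end{proof}

\begin{proposition}
\label{prop:box}
The functor \(\rho\) restricts to an equivalence \(\cD(R)_B\to\cD(A)_B\).
\end{proposition}

\begin{proof}
The sequence \(f_1,\dots,f_r\) is regular, and \(f\ne0\). The substitution
\(p_i\mapsto p\) sends \(\sum f_ip_i\) to \(fp\), so it defines a functor
\(\theta\colon\cH(f_1,\dots,f_r)\to\cH(f)\). The surjection \(A\to R\) and the
dual of the substitution \(k[p_1,\dots,p_r]\to k[p]\) give a natural chain map
\(\Sh(\theta F)\to\rho\Sh(F)\). It commutes with the maps \(\eta\), so it is a
quasi-isomorphism. By Proposition \ref{prop:koszul}, it now suffices to show that
\(\theta\colon\cH(f_1,\dots,f_r)_B\to\cH(f)_B\) is an equivalence.

Choose homogeneous bases. The entries of differentials and of morphisms then lie
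in the graded pieces of Lemma \ref{lem:monomials}. The bijections of that lemma
preserve cohomological degree and are compatible with matrix multiplication.
Hence \(\theta\) is an isomorphism on morphism complexes. Also, the differential
of a system in \(\cH(f)_B\) lifts to a unique \(\ZZ^r\)-homogeneous matrix
\(\delta\). Both \(\delta^2\) and \(\sum f_ip_i\) lift \(fp\), so they are equal.
Thus \(\theta\) is essentially surjective.
\end{proof}

\subsection{Subcategories of the box}

For \(\beta\in\Sigma\), let \(\cE_\beta\subset\cD(R)\) consist of the complexes
\(M\) that satisfy the following condition for every \(i\):
\begin{itemize}
\item if \(\beta_i=\ast\), then \(v_i\in[s_i,s_i+a_i)\cap[0,d_i)\) for all
\(v\in\Bet M\);
\item if \(\beta_i\) is an integer, then \(v_i=\beta_i\) for all \(v\in\supp M\).
\end{itemize}
In the second case, computing \(\Tor\) with the Koszul complex of the variables
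gives \(\beta_i\le v_i\le\beta_i+a_i<d_i\) for \(v\in\Bet M\). So \(\cE_\beta\)
is a triangulated subcategory of \(\cD(R)_B\).

\begin{lemma}
\label{lem:pieces}
If \(\beta\in Q\), then \(\cE_\beta\) is generated by the exceptional object
\(k(-\beta)\). Otherwise, with \(I=I(\beta)\), the functor
\(\cF\mapsto\Gamma_I(\cF)(-u(\beta))\) is an equivalence \(\cK_I\to\cE_\beta\).
\end{lemma}

\begin{proof}
We allow \(I=\emptyset\), with \(R_\emptyset=k\). The functor
\(\cD(R_I)\to\cD(R)\) is fully faithful. Indeed, for \(M,N\in\cD(R_I)\), the
kernel of \(R\otimes_{R_I}M\to M\) is supported in the upper set
\(\{v:\sum_{j\notin I}v_j>0\}\), which misses \(\supp N\). Lemma \ref{lem:betti}
then gives
\[
\RHom_R(M,N)=\RHom_R(R\otimes_{R_I}M,N)=\RHom_{R_I}(M,N).
\]
By truncation, the image consists of the complexes supported where \(v_j=0\) for
all \(j\notin I\). For such a complex, the Betti set over \(S\) projects onto the
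Betti set over \(S_I\). Hence twisting by \(u(\beta)\) identifies \(\cE_\beta\)
with \(\cD(R_I)_E\), where
\[
E=\prod_{i\in I}\big([0,a_i)\cap[-s_i,d_i-s_i)\big)
=\prod_{i\in I}\big[(a_i-d_i)^+,a_i\big).
\]
This settles the case \(I=\emptyset\). If \(I\ne\emptyset\), Lemmas
\ref{lem:product} and \ref{lem:betti} identify \(\cD(R_I)_E\) with the category
of those \(\cF\in\cD(X_I)\) for which \(\Gamma_I(\cF)\) is supported where
\(v_i\ge(a_i-d_i)^+\) for all \(i\in I\). This category is \(\cK_I\).
\end{proof}

Let \(\fm_i\) be the ideal generated by the variables of \(S_i\). The local
cohomology \(\RG_{\fm_i}S(-w)\) is supported where \(v_i\le w_i-a_i\). By
d\'evissage, for every integer \(b\),
\begin{equation}
\label{eq:local}
\Bet M\subset\{v_i<b\}\quad\Longrightarrow\quad
\supp\RG_{\fm_i}M\subset\{v_i<b-a_i\}.
\end{equation}

\begin{lemma}
\label{lem:sod}
We have \(\RHom_R(\cE_\beta,\cE_\gamma)=0\) unless \(\beta\le\gamma\).
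\end{lemma}

\begin{proof}
Suppose \(\beta_i>\gamma_i\), and let \(M\in\cE_\beta\) and \(N\in\cE_\gamma\).
If \(\gamma_i\) is an integer, then \(M\) is supported where \(v_i>\gamma_i\) and
\(N\) is supported where \(v_i=\gamma_i\). So Lemma \ref{lem:betti} applies.

If \(\gamma_i=\ast\), then \(\beta_i\) is an integer with \(\beta_i\ge s_i\). The
cohomology of \(M\) is killed by \(\fm_i\), so
\(\RHom(M,N)=\RHom(M,\RG_{\fm_i}N)\). By \eqref{eq:local}, \(\RG_{\fm_i}N\) is
supported where \(v_i<s_i\), and Lemma \ref{lem:betti} applies again.
\end{proof}

\section{Fullness}
\label{sec:full}

\subsection{Generating the box}

\begin{lemma}
\label{lem:full}
The subcategories \(\cE_\beta\), for \(\beta\in\Sigma\), generate \(\cD(R)_B\).
\end{lemma}

\begin{proof}
We define exact functors \(\tau_{i,\lambda}\), for \(\lambda\in\Sigma_i\), on
complexes of graded modules. If \(q_i\le0\), let \(\tau_{i,\ast}\) be the
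identity. If \(q_i>0\), let \(\check C_iM\) be the cone of \(\RG_{\fm_i}M\to M\),
computed by the \v{C}ech complex, and put
\[
\tau_{i,\lambda}M=
\begin{cases}
M_{\{v_i=\lambda\}} & 0\le\lambda<s_i,\\
(\check C_iM)_{\{v_i\ge s_i\}} & \lambda=\ast,\\
(\RG_{\fm_i}M)_{\{v_i=\lambda\}} & s_i\le\lambda<q_i.
\end{cases}
\]
Here the subscript \(\{v_i=\lambda\}\) denotes the quotient of two consecutive
truncations.

Let \(M\in\cD(R)_B\) and \(q_i>0\). Then \(M\) is supported where \(v_i\ge0\). By
\eqref{eq:local}, \(\RG_{\fm_i}M\) is supported where \(v_i<q_i\). The truncation
filtrations and the triangle
\[
(\RG_{\fm_i}M)_{\{v_i\ge s_i\}}\to M_{\{v_i\ge s_i\}}\to\tau_{i,\ast}M
\]
show that \(M\) is an iterated extension of shifts of the objects
\(\tau_{i,\lambda}M\).

These functors commute with restriction to \(S\). On a tensor product of
complexes over the rings \(S_j\), the functor \(\tau_{i,\lambda}\) changes only
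the \(i\)-th factor. Let \(0\le w_i<d_i\). If \(\lambda\) is an integer, then
\(\tau_{i,\lambda}S_i(-w_i)\) is finite-dimensional and concentrated in degree
\(\lambda\), so its Betti set lies in \([0,d_i)\). The complex
\(\tau_{i,\ast}S_i(-w_i)\) lies in \(\cD(S_i)\), with Betti set in
\([s_i,s_i+a_i)\cap[0,d_i)\). This is Lemma \ref{lem:window} if \(q_i>0\), and it
is clear if \(q_i\le0\).

By d\'evissage to the modules \(S(-w)\) with \(w\in B\), every
\(\tau_{i,\lambda}\) preserves \(\cD(R)_B\), and the composite
\(\tau_{r,\beta_r}\cdots\tau_{1,\beta_1}\) maps \(\cD(R)_B\) into \(\cE_\beta\).
Applying the second paragraph for \(i=1,\dots,r\) in turn finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a total order on \(\Sigma\) refining the product order. Every such order on
\(\Sigma\setminus Q\) extends to one. Proposition \ref{prop:box} and Lemmas
\ref{lem:sod} and \ref{lem:full} give
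\[
\cD(A)_B=\big\langle(\rho\cE_\beta)_{\beta\in\Sigma}\big\rangle .
\]
The components indexed by \(v\in Q\) are the exceptional objects \(k(-v)\). The
space \(\RHom_A(M,k(-v))\) is dual to the space of generators of degree \(v\) in
the minimal \(A\)-free resolution of \(M\), so it is finite-dimensional. We can
therefore move these objects to the left by mutations:
\begin{equation}
\label{eq:box}
\cD(A)_B=\big\langle(k(-v))_{v\in Q},\
(\cE'_\beta)_{\beta\in\Sigma\setminus Q}\big\rangle .
\end{equation}
Here \(\cE'_\beta\) is the image of \(\rho\cE_\beta\) under a fully faithful
composite of right mutations through objects \(k(-v)\).

The \(\cE'_\beta\) generate the left orthogonal of the objects \(k(-v)\) in
\(\cD(A)_B\). An object of \(\cD(A)_B\) is supported in \(U\). So it lies in this
orthogonal exactly when its minimal \(A\)-free resolution is generated in degrees
in the upper set \(U\setminus Q=U\cap V\). By Lemma \ref{lem:betti}, the
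orthogonal is \(\cD(A)_{B\setminus Q}\). Proposition \ref{prop:lines} now shows
that sheafification is fully faithful on each \(\cE'_\beta\), and that the
images, followed by \(\cA\), form a semi-orthogonal decomposition of
\(\cD(\cX)\).

The modules \(k(-v)\) have zero sheafification, so the mutations through them do
not change the associated sheaves. By Lemma \ref{lem:pieces} and \eqref{eq:xi},
the fully faithful composite
\[
\cK_{I(\beta)}\to\cE_\beta\to\cE'_\beta\to\cD(\cX)
\]
is therefore isomorphic to \(\Xi_{I(\beta)}(-)\otimes\cO(-u(\beta))\). Its image
\(\cD_\beta\) does not depend on the total order. If \(\beta\not\le\gamma\), we
may choose an order in which \(\gamma\) precedes \(\beta\), and this gives
\(\RHom(\cD_\beta,\cD_\gamma)=0\). \qed

\section{Comparison with Orlov's Functors}
\label{sec:orlov}

\subsection{Graded matrix factorizations}

An \(L\)-graded matrix factorization of \(f\) is the same as a bigraded free
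\(S[p^{\pm1}]\)-module of finite rank with an endomorphism \(\delta\), of
cohomological degree \(1\) and internal degree \(0\), such that \(\delta^2=fp\).
Let \(\HMF^L(f)\) be their homotopy category. Inverting \(p\) gives a functor
\[
\stab\colon\cD(A)\simeq\cH(f)\to\HMF^L(f).
\]
This is the usual stabilization, since the periodic tail of \(\Sh(F)\) is the
complex defined by this factorization \cite{Eisenbud}. It kills free
\(A\)-modules. Put
\[
\Psi=\stab\circ\,\Gamma_V\colon\cD(\cX)\to\HMF^L(f).
\]
For the single potential \(f_i\) we have \(V=[q_i,\infty)\), and this is one of
Orlov's functors. We denote it by \(\Psi_i\colon\cD(X_i)\to\HMF^{gr}(f_i)\). For
\(r\ge2\), the functor \(\Psi\) is Orlov's construction with truncation to \(V\)
in place of truncation by degree.

\subsection{The comparison}

\begin{theorem}
\label{thm:orlov}
\begin{enumerate}[(i)]
\item The functor \(\Psi\) kills \(\cA\) and is fully faithful on \(\cA^\perp\).
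There are semi-orthogonal decompositions
\[
\cD(\cX)=\langle\cA^\perp,\cA\rangle,\qquad
\HMF^L(f)=\big\langle(k^{stab}(-v))_{v\in Q},\ \Psi(\cA^\perp)\big\rangle .
\]
\item Let \(I\) be nonempty and let \(\cF_i\in\cD(X_i)\) for \(i\in I\). Let
\(u\in\ZZ^r\) satisfy \(u_i=q_i\) for \(i\in I\) and \(0\le u_j<q_j\) for
\(j\notin I\). Then
\[
\Psi\Big(\Xi_I\big(\boxtimes_{i\in I}\cF_i(q_i)\big)(-u)\Big)\cong
\big(\boxtimes_{i\in I}\Psi_i(\cF_i)\big)\boxtimes
\big(\boxtimes_{j\notin I}k^{stab}(-u_j)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the second bijection of Lemma \ref{lem:monomials}, inverting \(p\) is
fully faithful on \(\cH(f)_B\). Since \(B\) represents \(L/\ZZ c\), any basis of
a matrix factorization can be multiplied by powers of \(p\) so that its internal
degrees lie in \(B\). By the same lemma, the differential then involves no
negative power of \(p\). So \(\stab\colon\cD(A)_B\to\HMF^L(f)\) is an
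equivalence. By Proposition \ref{prop:lines}, \(\Gamma_V\) sends the generators
of \(\cA\) to free modules and identifies \(\cA^\perp\) with
\(\cD(A)_{B\setminus Q}\). Now use \eqref{eq:box}.

(ii) Put \(M_i=\Gamma_{[q_i,\infty)}\cF_i\) for \(i\in I\), and \(M_j=k(-u_j)\)
for \(j\notin I\). By \eqref{eq:xi}, the argument of \(\Psi\) is the
sheafification of \(\rho(M_1\otimes\dots\otimes M_r)\). The Betti set of this
complex lies in the image of
\[
\prod_{i\in I}[q_i,d_i)\times\prod_{j\notin I}[0,d_j),
\]
on which \(h(v)\le0\) and \(h(v+a)\ge|I|\ge1\). So it lies in \(W\), and
\(\Gamma_V\) returns the same complex. The tensor product of systems for the
\(M_i\) is a system for \(\bigotimes M_i\), because \(\Sh\) commutes with tensor
products over \(k\). Setting every \(p_i\) equal to \(p\) and inverting \(p\)
gives the tensor product of the factorizations \(\stab M_i\).
\end{proof}

Thus \(\cD(\cX)\) and \(\HMF^L(f)\) always share the component \(\cA^\perp\).
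Orlov's theorem accounts only for the difference
\(|P|-|Q|=d_1\cdots d_r(\sum a_i/d_i-1)\) between the lengths of the two
exceptional collections.

\section{Sharpness}
\label{sec:sharp}

\subsection{The join functor}

\begin{proposition}
Suppose that \(r\ge2\) and that every \(X_i\) is nonempty. Then \(\Xi_{[r]}\) is
fully faithful on all of \(\cD(X_{[r]})\) if and only if \(d_i\ge a_i\) for every
\(i\).
\end{proposition}

\begin{proof}
One direction is part of Theorem \ref{thm:main}. For the other, suppose
\(d_1<a_1\), and put \(J=\{2,\dots,r\}\). Let \(M',N'\in\cD(R_J)\) have Betti sets
in \(\prod_{j\in J}[0,a_j)\). As \(\Bet R_1=\{0,d_1\}\subset[0,a_1)\), the
complexes \(M=R_1\otimes M'\) and \(N=R_1\otimes N'\) have Betti sets in
\(\prod_i[0,a_i)\). The translate \(\prod_i[q_i,d_i)\) of this box maps into
\(W\). So by Lemma \ref{lem:product}, \eqref{eq:window} and \eqref{eq:xi}, the map
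that \(\Xi_{[r]}\) induces on morphisms from \(\widetilde M\) to \(\widetilde N\)
is
\begin{equation}
\label{eq:map}
\RHom_R(M,N)\to\RHom_A(\rho M,\rho N).
\end{equation}

We have \(M=R\otimes_{R_J}M'\). We also have
\(\rho M=A\otimes^{\mathbf L}_{S_J}M'\), since \(f_2,\dots,f_r\) act as zero on
\(M'\). By adjunction, the source of \eqref{eq:map} is \(\RHom_{R_J}(M',N')\).
The target is the sum of the \(\ZZ^r\)-graded groups \(\RHom_{S_J}(M',N(w))\)
over \(w\in\ker(\ZZ^r\to L)\). The summand \(w=0\) is \(\RHom_{S_J}(M',N')\), and
\eqref{eq:map} is restriction of scalars into this summand.

If \(\Xi_{[r]}\) were fully faithful, Lemma \ref{lem:product} would thus show
that pushforward along \(\iota\colon X_J\to\PP_J\) is fully faithful. This is
false. The complex \(\mathbf{L}\iota^*\iota_*\cO\) has the nonzero conormal bundle
as cohomology in degree \(-1\), so the counit is not invertible.
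\end{proof}

\subsection{Arbitrary functors}

\begin{theorem}
Consider the ordinary case over \(\mathbb{C}\), with \(r\ge2\), \(d\ge3\), all
\(n_i\ge3\), and no \(X_i\) a cubic surface. Let \((f_1,\dots,f_r)\) be very
general. A fully faithful Fourier--Mukai functor
\(\cD(X_1\times\dots\times X_r)\to\cD[X/G]\) exists if and only if
\(d\ge\max n_i\).
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, we need only show that there is no such functor when
\(d<n_1\). Let \(H_i\) be the primitive middle cohomology of \(X_i\) with complex
coefficients. Let \(\mathbf{M}_i\) be the identity component of the Zariski
closure of the monodromy group of the universal smooth hypersurface. Under our
hypotheses, \(\mathbf{M}_i\) is the special orthogonal or the symplectic group of
\(H_i\) \cite{Beauville}, and \(H_i\) is a nontrivial irreducible representation.
Put \(\mathbf{M}=\prod\mathbf{M}_i\). For a very general tuple, every subvariety
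of a product of copies of the \(X_i\) spreads out over a generically finite cover
of the parameter space. Its class has finite monodromy orbit, so it is fixed by
\(\mathbf{M}\).

We use noncommutative motives with rational coefficients \cite{Tabuada}. In that
category a semi-orthogonal decomposition becomes a direct sum. A morphism between
the motives of smooth projective varieties \(Y,Y'\) is a class in
\(K_0(Y\times Y')_{\mathbb{Q}}\), and it acts on total cohomology through its
Mukai vector. Consider the direct summands of finite sums of the motives of the
\(X_I\) and of a point. By the first paragraph, cohomology extends to an additive
functor from these motives to representations of \(\mathbf{M}\). Let \(\mult\)
denote the multiplicity of the irreducible representation
\(H_2\otimes\dots\otimes H_r\). It is additive and nonnegative. It vanishes on a
point, and on \(X_I\) unless \(I\supset\{2,\dots,r\}\).

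Each \(\cK_I\) is a component of the exterior product of the decompositions of
the factors \cite{Kuznetsov}, so its motive is a summand of that of \(X_I\).
Since \(q_1<0\), only sets \(I\) containing \(1\) occur in Theorem
\ref{thm:main}. Hence
\[
\mult\cD[X/G]=\mult\cK_{[r]}.
\]
As \(X_1\) is Fano, pullback embeds \(\cD(X_2\times\dots\times X_r)\) in
\(\cD(X_{[r]})\). Its image has \(\mult=1\), and \(\cK_{[r]}\) lies in the right
orthogonal of this image. Therefore \(\mult\cD[X/G]<\mult\cD(X_{[r]})\). A fully
faithful Fourier--Mukai functor from \(\cD(X_{[r]})\) has admissible image and
would give the opposite inequality.
\end{proof}

\section{Special Cases}
\label{sec:special}

\subsection{Two potentials}

Take the ordinary case with potentials \(f,g\) in \(m\le n\) variables. In the
notation of \cite{Lim}, we have \(\cO(e_1)=\cO_X(1)\) and
\(\cO(e_2)=\cO_X(1)\otimes\chi\). The functors \(\Xi_{\{1\}}\), \(\Xi_{\{2\}}\)
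and \(\Xi_{\{1,2\}}\) are \(\iota_{f*}\), \(\iota_{g*}\) and \(\Xi_{0,0}\).

Suppose \(d\ge n\). Choose \(s=(d-n,0)\), and twist the decomposition of Theorem
\ref{thm:main} by the canonical bundle \(\cO(c-a)\). Then \(\cA\) is generated by
the \(mn\) line bundles \(\cO(-ie_1-je_2)\) with \(0\le i<m\) and \(0\le j<n\).
The other components become
\begin{align*}
\cD_{(l,\ast)}&=\iota_{g*}\cD(X_g)\otimes\chi^{m-d+l} && (0\le l<d-m),\\
\cD_{(\ast,\ast)}&=\Xi_{0,0}\cD(X_f\times X_g)\otimes\cO_X(-m)\otimes\chi^{-n},\\
\cD_{(\ast,l)}&=\iota_{f*}\cD(X_f)\otimes\chi^{d-n-l} && (0\le l<d-n).
\end{align*}
List first the \((l,\ast)\) with \(l<d-n\), then \((\ast,\ast)\), then the
remaining \((l,\ast)\), and then the \((\ast,l)\). The result is Lim's
decomposition
\(\langle\cD_{g1},\cD_{fg},\cD_{g2},\cD_f,\cA\rangle\). It therefore holds for
singular \(f\) and \(g\) and over every field.

If \(d<n\), the components are \(\cK_{\{1,2\}}\), \((d-m)^+\) copies of the
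Kuznetsov component of \(X_g\), and \(d(m+n-d)\) line bundles.

\subsection{Three or more potentials}

In the ordinary case with \(r=3\) and \(d\ge\max n_i\), the category
\(\cD[X/\mu_d^2]\) consists of
\begin{itemize}
\item one copy of \(\cD(X_1\times X_2\times X_3)\);
\item \(d-n_l\) copies of \(\cD(X_i\times X_j)\) and \((d-n_i)(d-n_j)\) copies of
\(\cD(X_l)\), for each \(l\), where \(\{i,j,l\}=\{1,2,3\}\);
\item \(d(n_1n_2+n_1n_3+n_2n_3)-n_1n_2n_3\) line bundles.
\end{itemize}
For any \(r\), if \(n_i=d\) for all \(i\), then \(\cD[X/G]\) consists of
\(\cD(X_1\times\dots\times X_r)\) and \((r-1)d^r\) line bundles.

Suppose that the \(X_i\) are smooth over \(\mathbb{C}\) and that \(d\ge n_i\ge3\).
Then each \(X_I\) is connected with globally generated canonical bundle, so
\(\cD(X_I)\) is indecomposable \cite{KO}. In this range the decomposition of the
Main Theorem cannot be refined.

\subsection{Potentials in one variable}

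If \(f_i=x_i^{d_i}\) with \(x_i\) of weight \(1\) for every \(i\), then every
\(X_i\) is empty and \(\cD(\cX)=\cA\). Here
\[
P+a-c=\{w: h(w)\ge0,\ h((r-2)c-w)\ge0\}.
\]
Up to a twist, we recover the tilting bundle of \cite{IU,HIMO} on the
Geigle--Lenzing projective space of dimension \(r-2\) with \(r\) weights.

\end{document}
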